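\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate complex Monge-Amp\`ere equations]{$C^{1,1}$ regularity of degenerate complex Monge-Amp\`ere equations up to the exponent $1/(n-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the real Hessian of solutions of the complex Monge-Amp\`ere equation on a compact almost Hermitian manifold of real dimension $2n$, while allowing the Hessian of $f^{1/n}$ to tend to $-\infty$ near the zeros of the density $f$. The admissible rate is given by a Dini condition. It follows that the degenerate equation has a $C^{1,1}$ solution if $f^{1/m}\in C^{1,1}$ for some $m>n-1$, or if $f^{1/(n-1)}\in C^{2,\alpha}$ for some $\alpha>0$. The first statement was known for $m\geq n$ and is false for $m<n-1$. For $m=n-1$ our estimate loses the $n$-th root of a logarithm.
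\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega,J)$ is a closed almost Hermitian manifold with $\dim_{\R}M=2n\geq4$. Its Riemannian metric is $g$, with Levi-Civita connection $\nabla$. For a smooth function $f>0$ we study
\begin{equation}\label{MA}
(\omega+\ddbar\vp)^{n}=f\omega^{n},\qquad \omega+\ddbar\vp>0,\qquad \sup_{M}\vp=0,
\end{equation}
where $\ddbar\vp=\frac12(dJd\vp)^{(1,1)}$. We ask which bounds on $f$ control $\nabla^{2}\vp$ independently of $\inf_M f$. Such bounds produce $C^{1,1}$ solutions when $f$ has zeros.

Up to multiplying $f$ by a constant, \eqref{MA} was solved by Yau \cite{Yau} on K\"ahler manifolds, by Tosatti-Weinkove \cite{TW} on Hermitian manifolds, and by Chu-Tosatti-Weinkove \cite{CTW} in general. Chu \cite[Theorem 1.1]{Chu} then estimated $\nabla^{2}\vp$ in terms of $\sup f$, $\sup|\de f^{1/n}|_g$ and a constant lower bound for $\nabla^{2}f^{1/n}$.

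The natural exponent, however, is $1/(n-1)$. For the real Monge-Amp\`ere equation, Guan-Trudinger-Wang \cite{GTW} obtained $C^{1,1}$ solutions when $f^{1/(n-1)}\in C^{1,1}$. On K\"ahler manifolds the same hypothesis bounds the Laplacian of $\vp$, by work of B{\l}ocki \cite{Bl}; see Dinew-Pli\'s-Zhang \cite{DPZ} and Lyu \cite{Lyu} for Hessian equations. These complex results do not bound the real Hessian. Recent estimates for rough densities \cite{LWZ,DHH} do bound it, but they depend on $\inf f$. To our knowledge, Chu's exponent $1/n$ has not been improved for the real Hessian, even on K\"ahler manifolds. Our main result closes this gap up to a Dini factor.

\begin{theorem}\label{main}
Let $\theta:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\theta(s)/s$ nonincreasing and
\[
I:=\int_{0}^{1}\frac{\theta(s)}{s}\,ds<\infty .
\]
Let $\vp$ be a smooth solution of \eqref{MA}, and suppose that $F=f^{1/n}$ satisfies
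\begin{equation}\label{H}
\nabla^{2}F\geq-\Big(\frac{\theta(F)}{F}\Big)^{\frac1{n-1}}g .
\end{equation}
Then
\[
\sup_{M}|\vp|+\sup_{M}|\de\vp|_{g}+\sup_{M}|\nabla^{2}\vp|_{g}\leq C(1+I)^{\frac1n},
\]
where $C$ depends only on $(M,\omega,J)$, $\sup_{M}f$ and $\sup_{M}|\de F|_{g}$.
\end{theorem}

Chu's theorem is the case of linear $\theta$. Powers of $s$ give the condition $\nabla^{2}F\geq-CF^{-\gamma}g$ for any $\gamma<\frac1{n-1}$, and one may even take $\theta(s)=|\log s|^{-1-\ve}$ near $0$. For degenerate equations we obtain the following.

\begin{theorem}\label{existence}
Let $f\geq0$, $f\not\equiv0$, satisfy one of the following conditions.
\begin{enumerate}
\item[(a)] $f^{1/m}\in C^{1,1}(M)$ for some real number $m>n-1$.
\item[(b)] $f^{1/(n-1)}\in C^{2}(M)$, and its second derivatives in local coordinates have a concave modulus of continuity $\sigma$ with $\int_{0}^{1}\sigma(s)^{n-1}\frac{ds}{s}<\infty$. For example, $f^{1/(n-1)}\in C^{2,\alpha}(M)$ with $\alpha>0$.
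\end{enumerate}
Then there are $\vp\in C^{1,1}(M)$ and $b\in\R$ such that $\sup_M\vp=0$ and, almost everywhere,
\[
(\omega+\ddbar\vp)^{n}=e^{b}f\omega^{n},\qquad\omega+\ddbar\vp\geq0 .
\]
\end{theorem}

The threshold $n-1$ in (a) cannot be lowered. Building on an example of Pli\'s \cite{Pl}, it is shown in \cite{DPZ} that for every $m<n-1$ there is a density on $\mathbb{P}^{n-1}\times\mathbb{P}^{1}$ with $f^{1/m}\in C^{1,1}$ whose solution is not $C^{1,1}$.

Chu's theorem gives (a) for $m\geq n$. It also applies when $f^{1/(n-1)}$ is regular enough, for instance $C^{3,1}$, by the Fefferman-Phong decomposition into squares \cite{FP}. The point of (b) is that any H\"older exponent suffices. In real dimension four, it covers every nonnegative $f\in C^{2,\alpha}$.

We do not settle the remaining case $m=n-1$ of (a), and we do not prove that the Dini condition is necessary. In that case we have the following estimate.

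\begin{theorem}\label{endpoint}
Let $h=f^{1/(n-1)}\in C^{1,1}(M)$, and let $C$ denote constants depending only on $(M,\omega,J)$ and $\|h\|_{C^{1,1}}$.
\begin{enumerate}
\item[(i)] If $f$ is smooth and positive and $\vp$ is a smooth solution of \eqref{MA}, then
\[
\sup_{M}|\nabla^{2}\vp|_{g}\leq C\Big(\log\Big(2+\frac1{\inf_{M}f}\Big)\Big)^{\frac1n}.
\]
\item[(ii)] If $\omega$ is K\"ahler, $f\geq0$ and $\int_{M}f\omega^{n}=\int_{M}\omega^{n}$, then the gradient of the continuous $\omega$-plurisubharmonic solution has modulus of continuity $Ct|\log t|^{1/n}$ for $0<t\leq\frac12$.
\end{enumerate}
\end{theorem}

For comparison, a bound on the Laplacian alone gives the modulus $Ct|\log t|$.

\medskip

Here is the idea of the proof. Let $G$ be the Hermitian matrix of $\omega+\ddbar\vp$. In all the results above, the exponent $1/(n-1)$ comes from the inequality
\begin{equation}\label{AMGM}
\tr G^{-1}\geq\Big(\frac{\tr G}{nf}\Big)^{\frac1{n-1}},
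\end{equation}
which is the arithmetic-geometric mean inequality for the $n-1$ smallest eigenvalues. It helps only where $\tr G$ is bounded below. That is automatic at a maximum of the Laplacian. At a maximum of the real Hessian, however, $\tr G$ may be arbitrarily small.

We therefore replace $\nabla^{2}\vp$ by an averaged second difference, and maximize over the base point and over the covariance matrix of the average. A bounded weight slightly favors larger scales. Stationarity in the scale then forces $\tr G$ to oscillate near the maximum point. If $f$ is not small compared with the scale, the strict concavity of $\det^{1/n}$ rules this out. If $f$ is small, the oscillation gives the missing lower bound for $\tr G$. The Dini condition is what keeps the weight bounded.

Several ingredients have precedents. Combining second differences with complex linear maps goes back to Bedford-Taylor \cite{BT}, and our choice of these maps follows the idea of Krylov's quasiderivatives \cite{Kr}. The weight is in the spirit of the Ishii-Lions method \cite{IL}. For positive densities, the maximum principle is applied to the difference between a solution and its Green averages in \cite{DHH}. The zero and first order estimates are taken from \cite{CTW,Chu}.

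\section{Basic results and notation}

Put $d=2n$ and $F=f^{1/n}$. A constant is called \emph{uniform} if it depends only on $(M,\omega,J)$, $\sup_M f$ and $\sup_M|\de F|_g$. In particular, uniform constants do not depend on $\theta$.

\begin{proposition}[{\cite[Theorem 1.1, Propositions 2.3 and 3.1]{CTW}, \cite[Proposition 3.1]{Chu}}]\label{known}
\
\begin{enumerate}
\item[(i)] For every smooth $f>0$ there is $b\in\R$ such that \eqref{MA}, with $e^{b}f$ in place of $f$, has a smooth solution.
\item[(ii)] Every smooth solution of \eqref{MA} satisfies $\int_{M}|\vp|\,\omega^{n}\leq C(M,\omega,J)$.
\item[(iii)] Every smooth solution of \eqref{MA} satisfies $\sup_{M}|\vp|+\sup_{M}|\de\vp|_{g}\leq C$ with $C$ uniform.
\end{enumerate}
\end{proposition}

Fix finitely many charts, each identified with a neighborhood of the ball $\overline{B}_{3}\subset\R^{d}$, such that the balls $B_{1/2}$ cover $M$. In a chart, $D$ and $|\cdot|$ are the Euclidean derivative and norm, $g(x)$ is the matrix of the metric, and $a\cdot D^{2}=\sum a^{\alpha\beta}\de_{\alpha}\de_{\beta}$.

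Choose a smooth unitary frame, that is, real linear isometries $e(x):\mathbb{C}^{n}\to(\R^{d},g(x))$ with $e(x)(i\zeta)=J(x)e(x)\zeta$. For every function $v$,
\begin{equation}\label{ddbar}
\ddbar v(e\zeta,Je\zeta)=\tfrac12\big(D^{2}v(e\zeta,e\zeta)+D^{2}v(ei\zeta,ei\zeta)\big)+Dv\cdot\beta(x,\zeta).
\end{equation}
Here $\beta$ is $\R^{d}$-valued, smooth in $x$ and quadratic in $\zeta$, and $\beta(x,i\zeta)=\beta(x,\zeta)$. Define a Hermitian matrix $G(x)$ through its quadratic form
\[
G(x)[\zeta]=|\zeta|^{2}+\ddbar\vp(e\zeta,Je\zeta).
\]
Equation \eqref{MA} says that $G>0$ and $\det G=F^{n}$. Summing \eqref{ddbar} over a unitary basis gives, for a fixed smooth vector field $\beta_0$,
\begin{equation}\label{trace}
g^{-1}\cdot D^{2}\vp=2\tr G-2n+\beta_{0}\cdot D\vp .
\end{equation}

Next we define the averages. Let $Y$ be a standard Gaussian vector in $\R^{d}$, and let $S$ be an independent exponential random variable of mean one. For a positive definite symmetric matrix $a$, put $Z_{a}=\sqrt{2S}\,a^{1/2}Y$. Then
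\[
R_{a}v(x):=\E\,v(x+Z_{a})=(1-a\cdot D^{2})^{-1}v(x).
\]
The law of $Z_{a}$ is symmetric, and $\E|Z_{a}|^{q}\leq C_{q}(\tr a)^{q/2}$ for $q>0$. For an invertible matrix $T$, the vector $TZ_{a}$ has the law of $Z_{TaT^{t}}$.

\begin{lemma}\label{kernel}
Let $C_{0}^{-1}\Id\leq a\leq C_{0}\Id$, and let $\kappa$ be the density of $Z_{a}$. There are a function $K$ on $\R^d$ and positive constants $C,c,N_{0}$, depending only on $n$ and $C_{0}$, with the following properties.
\begin{enumerate}
\item[(i)] $\int K=0$, $K(z)\leq0$ for $|z|\geq N_{0}$, and
\[
|K(z)|\leq Ce^{C|z|}\kappa(z),\qquad|K(z)|\leq C|z|^{2-d}e^{-c|z|}.
\]
\item[(ii)] Let $U\in C_{c}^{\infty}(\R^{d})$ and $V=R_{a}U-U$. If $V(z)\leq V(0)+\ve|z|$ for all $z$, then
\[
V(0)-R_{a}V(0)\leq\int K\,\Delta U\,dz+C\ve .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $q=z^{t}a^{-1}z$,
\[
\kappa(z)=(4\pi)^{-d/2}(\det a)^{-1/2}q^{1-d/2}\int_{0}^{\infty}t^{-d/2}e^{-qt-1/(4t)}\,dt .
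\]
For an upper bound use $qt+1/(8t)\geq\sqrt{q/2}$. For a lower bound integrate only over $1\leq(1+\sqrt q)t\leq2$. This gives, for some $\lambda>0$,
\begin{equation}\label{kappa}
c|z|^{2-d}e^{-C|z|}\leq\kappa(z)\leq C\,\Gamma(z),\qquad\Gamma(z):=|z|^{2-d}e^{-\lambda|z|}.
\end{equation}
In the sense of distributions,
\[
\Delta\Gamma=\nu-c_{d}\delta_{0},\qquad\nu=\Big(\lambda^{2}+\frac{(d-3)\lambda}{|z|}\Big)\Gamma .
\]
Since $d\geq4$, we have $\kappa\leq C_{*}\nu$ for a constant $C_{*}$. Define $K=C_{*}(\Gamma-\kappa*\Gamma)$.

Clearly $\int K=0$. One of the points $y$, $z-y$ has norm at least $|z|/2$, so $\Gamma*\Gamma(z)\leq C|z|^{2-d}e^{-\lambda|z|/2}$. Together with \eqref{kappa}, this proves both bounds for $|K|$.

If there were no $N_{0}$, we could find admissible matrices $a_{j}\to a_\infty$ and points $z_{j}\to\infty$, with $z_{j}/|z_{j}|\to v$, such that $\E\,\Gamma(z_{j}+Z_{a_{j}})<\Gamma(z_{j})$. Now $\Gamma(z_{j}+Z_{a_{j}})/\Gamma(z_{j})\to e^{-\lambda v\cdot Z_{a_\infty}}$ almost surely. Fatou's lemma would give $\E\,e^{-\lambda v\cdot Z_{a_\infty}}\leq1$. This is impossible, because $v\cdot Z_{a_\infty}$ is symmetric and nonzero.

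For (ii), put $W=V(0)-V$. Then $W(0)=0$ and $W+\ve|z|\geq0$, so
\[
\int\kappa W\leq C_{*}\int\nu\,(W+\ve|z|)\leq C_{*}\int\Gamma\,\Delta W+C\ve .
\]
Since $\Delta W=\Delta U-\kappa*\Delta U$ and $\kappa$ is even, $C_*\int\Gamma\Delta W=\int K\Delta U$.
\end{proof}

The next lemma lets us apply \eqref{H} on segments along which $F$ may become much smaller than its initial value.

\begin{lemma}\label{ODE}
Let $\phi\in C^{2}[0,1]$ be positive, let $b>0$, and suppose that $\phi''\geq-b\max\{1,\phi(0)/\phi\}$. Then $\phi(1)\geq\phi(0)+\phi'(0)-2b$.
\end{lemma}

\begin{proof}
Let $\pi(s)=\phi(0)+\phi'(0)s-2bs^{2}$. Then $\phi>\pi$ for small $s>0$. Suppose that $s_{0}\in(0,1]$ is the first positive point at which $\phi=\pi$. Since $\pi$ is concave and $\pi(s_{0})>0$, on $[0,s_{0}]$ we have $\phi(s)\geq\pi(s)\geq(1-s/s_{0})\phi(0)$. Hence $(s_{0}-s)\phi''(s)\geq-bs_{0}$. Taylor's formula gives $\phi(s_{0})\geq\phi(0)+\phi'(0)s_{0}-bs_{0}^{2}>\pi(s_{0})$, a contradiction.
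\end{proof}

\section{Second order estimate}

\begin{proposition}\label{second}
Under the assumptions of Theorem \ref{main}, there is a uniform constant $C$ such that $\sup_{M}|\nabla^{2}\vp|_{g}\leq C(1+I)^{1/n}$.
\end{proposition}

Replacing $\theta(s)$ by $\theta(s)+s$, we may assume that $\theta(s)\geq s$ and $I\geq1$. Put
\[
k(s)=\big(\theta(s)/s\big)^{\frac1{n-1}}\geq1 .
\]
Then $k(s)$ is nonincreasing and $sk(s)$ is nondecreasing. We use Proposition \ref{known}(iii) without further mention.

\subsection{Auxiliary function}
For $0<s\leq e^{-4}$ define
\[
\eta(s)=\frac{\theta(s^{1/4})}{4I}+\frac1{(\log s)^{2}},\qquad
\Psi(s)=s\Big(4-\int_{0}^{s}\frac{\eta(t)}{t}\,dt\Big).
\]
The integral lies between $1/|\log s|$ and $5/4$. Also $\eta\leq5/16$, because $\theta(e^{-1})\leq I$. The monotonicity assumptions make $\theta$ continuous, so $\Psi$ is $C^{1}$, and
\begin{equation}\label{Psi}
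2s\leq\Psi(s)\leq\Big(4-\frac1{|\log s|}\Big)s,\qquad2\leq\Psi'\leq4,\qquad s\Psi'(s)=\Psi(s)-s\eta(s).
\end{equation}

We shall choose uniform constants $\chi_{0}>0$, $A>1$ and $\rho_{0}\in(0,e^{-4})$, in this order. Until $A$ has been chosen, the constants in $C$ and $O(\cdot)$ are uniform and independent of $A$, while those in $C_{A}$ and $O_{A}(\cdot)$ may also depend on $A$.

Let $w=\exp(-e^{-A\vp})$, so that $C_{A}^{-1}\leq w\leq1$ and $|Dw|\leq C_{A}$. Let $\chi\geq0$ be a smooth function on $\R^{d}$ that vanishes on $B_{1/2}$ and equals $\chi_{0}$ outside $B_{1}$. In each chart, let $u\in C_{c}^{\infty}(B_{3})$ be the product of $\vp$ and a fixed cutoff function equal to $1$ near $\overline{B}_{2}$. For a positive definite matrix $a$, put
\[
\Phi(x,a)=R_{a}u(x)-u(x),\qquad
\rho(x,a)=w(x)e^{\chi(x)}\,\frac{(\tr g(x)a)^{d+1}}{\det(g(x)a)},\qquad r=\sqrt{\tr a}.
\]
The function $\Phi$ is defined for all $x\in\R^{d}$. The function $\rho$ is homogeneous of degree one in $a$, and $w(x)r^{2}\leq C\rho$. The quantity to be estimated is
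\[
\Lambda=\sup\frac{\Phi(x,a)}{\Psi(\rho(x,a))},
\]
where the supremum is over all charts, all $x\in\overline{B}_{2}$, and all $a$ with $\rho(x,a)\leq\rho_{0}$. It is finite because $\vp$ is smooth.

For fixed $\vp$, Taylor's formula gives $\Phi(x,a)=a\cdot D^{2}u(x)+O(r^{4})$, with a constant depending on $\vp$. Replacing $a$ by $ta$ and letting $t\to0$, we get
\begin{equation}\label{zeroscale}
a\cdot D^{2}u(x)\leq4\Lambda\rho(x,a)\qquad\text{for all }x\in\overline{B}_{2},\ a>0 .
\end{equation}
Take $x\in B_{1/2}$ and $a=g(x)^{-1}+b$, where $b$ ranges over symmetric matrices of small fixed norm. By \eqref{trace}, $g^{-1}\cdot D^{2}u\geq-C$. Hence $b\cdot D^{2}u\leq C(|\Lambda|w+1)$ for all such $b$. Moreover $\Lambda\geq0$, as one sees from \eqref{zeroscale} at a minimum point of $\vp$. Since the balls $B_{1/2}$ cover $M$,
\begin{equation}\label{Hess}
|\nabla^{2}\vp|_{g}\leq C(\Lambda w+1)\quad\text{on }M .
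\end{equation}

It therefore suffices to prove that $\Lambda^{n}\leq C_AI$. \emph{From now on we assume that $\Lambda$ exceeds a large uniform constant, depending on $A$ and $\rho_0$.} In particular $\Lambda w\geq1$, and \eqref{Hess} implies
\begin{equation}\label{local}
|D^{2}u(x+y)|\leq C\Lambda w(x)(1+C_{A}|y|)\qquad(x\in\overline{B}_{2},\ y\in\R^{d}).
\end{equation}
We choose $\rho_{0}$, in terms of $A$, so that $\rho\leq\rho_{0}$ implies $C_{A}r\leq1$ for the constant $C_A$ in \eqref{local}. Then
\begin{equation}\label{Phibound}
|\Phi(x,a)|\leq C_{1}\Lambda w(x)\tr(g(x)a),\qquad|\Phi(x,a)|\leq Cr,
\end{equation}
where the second inequality comes from the gradient bound. The constant $C_{1}\geq1$ depends on neither $\chi_{0}$ nor $A$. Fix $\chi_{0}=1+\log C_{1}$.

\begin{lemma}\label{max}
The supremum $\Lambda$ is attained in some chart at a pair $(x_{0},a)$ with
\[
x_{0}\in B_{1},\qquad a\geq C^{-1}r^{2}\Id,\qquad C_{A}^{-1}r^{2}\leq\rho\leq Cr^{2},\qquad\Lambda r\leq C_{A}.
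\]
\end{lemma}

\begin{proof}
Suppose that $\Phi(x,a)\geq\frac12\Lambda\Psi(\rho)$, so that $\Phi\geq\Lambda\rho$. The first inequality in \eqref{Phibound} gives
\[
e^{\chi(x)}(\tr ga)^{d}\leq C_{1}\det(ga).
\]
Thus $\chi(x)<\chi_{0}$, so $x\in B_{1}$, and the eigenvalues of $a$ are mutually comparable. The bounds for $\rho$ follow. The second inequality in \eqref{Phibound} then gives $\Lambda r\leq C_{A}$.

It remains to show that $r$ does not tend to zero along a maximizing sequence. If it did, a subsequence of $(x,a/r^{2})$ in a fixed chart would converge to a pair $(\bar x,\bar a)$ with $\bar a>0$ and equality in \eqref{zeroscale}. Write $\bar\rho=\rho(\bar x,\bar a)$. By \eqref{Psi}, for small $t>0$,
\[
\frac{\Phi(\bar x,t\bar a)}{\Psi(t\bar\rho)}\geq\frac{4\Lambda-C_{\vp}t}{4-|\log(t\bar\rho)|^{-1}}>\Lambda,
\]
where $C_{\vp}$ depends on $\vp$. This contradicts the definition of $\Lambda$.
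\end{proof}

We now work at this maximum. Write $Z=Z_{a}$, $\rho=\rho(x_{0},a)$ and $\eta=\eta(\rho)$. The subscript $0$ in $e_0,w_0,F_0,G_0$ denotes evaluation at $x_{0}$. Since $\Lambda$ is large, $r$ and $\rho/\rho_{0}$ are small. So is $r/\eta$, because $\eta\geq(\log\rho)^{-2}$.

\subsection{Variation of the base point}
Given a complex linear form $\ell:\mathbb{C}^{n}\to\mathbb{C}$, define complex linear maps $Q_{y}$ and Hermitian matrices $\hat G(y)$ by
\[
Q_{y}\zeta=\zeta+\ell(\zeta)\,e_{0}^{-1}y,\qquad
\hat G(y)[\zeta]=\begin{cases}G(x_{0}+y)[Q_{y}\zeta],&|y|\leq1,\\0,&|y|>1.\end{cases}
\]
Note that $\det Q_{y}=1+\ell(e_{0}^{-1}y)$.

\begin{lemma}\label{matrix}
For a suitable uniform $A$, there is a form $\ell$ with $|\ell|\leq C_{A}$ such that
\begin{equation}\label{key}
\E\,\hat G(Z)\leq(1+C_{A}\Lambda r^{2})\,G_{0}-C_{A}^{-1}\Lambda r^{2}\,\Id .
\end{equation}
\end{lemma}

\begin{proof}
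For $c\in\mathbb{C}$, let $[c]$ be the map $y\mapsto e_{0}(c\,e_{0}^{-1}y)$. For $\zeta\in\mathbb{C}^{n}$, define a linear map $P_{\zeta}$ of $\R^{d}$ by
\[
P_{\zeta}y=(D_{y}e)(x_{0})\zeta+[\ell(\zeta)]y ,
\]
and consider the curve
\[
x_{s}=x_{0}+s\,e_{0}\zeta+\tfrac12s^{2}\beta(x_{0},\zeta),\qquad T_{s}=\Id+sP_{\zeta},\qquad a_{s}=T_{s}aT_{s}^{t}.
\]
For a quantity $H$ depending on $(s,\zeta)$, put
\[
\langle H\rangle=\tfrac12\big(\de_{s}^{2}H(0,\zeta)+\de_{s}^{2}H(0,i\zeta)\big).
\]
By \eqref{ddbar}, $\langle\vp(x_{s})\rangle=G_{0}[\zeta]-|\zeta|^{2}$.

\medskip\noindent\emph{Step 1: the variation of $\rho$.}
Write $\log\rho(x,TaT^{t})=-e^{-A\vp(x)}+\mathcal{H}(x,T)$. By Lemma \ref{max}, the first and second derivatives of $\mathcal{H}$ at $(x_{0},\Id)$ are bounded by $C$. For $c\neq0$, the map $[c]$ is $|c|$ times an isometry of $g(x_{0})$, so
\begin{equation}\label{conformal}
\mathcal{H}(x_{0},[c])=\mathcal{H}(x_{0},\Id)+2\log|c| .
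\end{equation}
Put $E_{0}=e^{-A\vp(x_{0})}\geq1$. Then
\[
\de_{s}\log\rho(x_{s},a_{s})\big|_{s=0}=AE_{0}\,D\vp\cdot e_{0}\zeta+\mu(\zeta)+2\Re\ell(\zeta),
\]
where $\mu$ is a real linear form, independent of $\ell$, with $|\mu|\leq C$. Every real linear form is the real part of a complex linear one. We can therefore choose $\ell$ so that this derivative vanishes for all $\zeta$. Define $q\geq0$ and $m$ by
\[
q^{2}=\tfrac12\big((D\vp\cdot e_{0}\zeta)^{2}+(D\vp\cdot e_{0}i\zeta)^{2}\big),\qquad m=|\zeta|\big(|\zeta|+|\ell(\zeta)|\big).
\]
Then $|\ell(\zeta)|\leq C|\zeta|+AE_{0}q\leq C_{A}|\zeta|$.

By \eqref{conformal}, the part of $\de_{s}^{2}\mathcal{H}(x_{s},T_{s})|_{s=0}$ that is quadratic in $\ell$ equals $-2\Re(\ell(\zeta)^{2})$. It changes sign when $\zeta$ is replaced by $i\zeta$. All other terms are $O(m)$. Hence
\begin{equation}\label{varrho}
\langle\log\rho(x_{s},a_{s})\rangle=AE_{0}\big(G_{0}[\zeta]-|\zeta|^{2}\big)-A^{2}E_{0}q^{2}+O(m).
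\end{equation}

\medskip\noindent\emph{Step 2: the variation of $\Phi$.}
We have $\Phi(x_{s},a_{s})=\E\,u(x_{s}+T_{s}Z)-u(x_{s})$. Fix $y$, and put $x=x_{0}+y$ and $v=e_{0}\zeta+P_{\zeta}y$. Then
\[
\de_{s}^{2}u(x_{s}+T_{s}y)\big|_{s=0}=D^{2}u(x)(v,v)+Du(x)\cdot\beta(x_{0},\zeta).
\]
Suppose that $|y|\leq1$, so that $u=\vp$ near $x$. The map $P_{\zeta}$ was chosen so that $v'=e(x)Q_{y}\zeta$ satisfies
\[
|v-v'|\leq C|y|^{2}\big(|\zeta|+|\ell(\zeta)|\big),\qquad|v|+|v'|\leq(C+C_{A}|y|)|\zeta| .
\]
Replace $v$ by $v'$, using \eqref{local}. Since $Q_{y}$ is complex linear, \eqref{ddbar} gives
\[
\begin{split}
\langle u(x_{s}+T_{s}y)\rangle={}&\hat G(y)[\zeta]-|Q_{y}\zeta|^{2}+Du(x)\cdot\big(\beta(x_{0},\zeta)-\beta(x,Q_{y}\zeta)\big)\\
&+O(\Lambda w_{0}|y|^{2}m)+O_{A}(\Lambda|y|^{3}|\zeta|^{2}).
\end{split}
\]
Up to errors $O_{A}(|y|^{2}|\zeta|^{2})$, the differences
\[
|Q_{y}\zeta|^{2}-|\zeta|^{2}\quad\text{and}\quad\beta(x_{0},\zeta)-\beta(x,Q_{y}\zeta)
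\]
are linear functions of $y$, of size $O(|y|m)$. In the product with the second linear function, we may replace $Du(x)$ by $Du(x_{0})$, by \eqref{local}. We obtain
\[
\begin{split}
\langle u(x_{s}+T_{s}y)\rangle={}&\hat G(y)[\zeta]-|\zeta|^{2}+L(y)\\
&+O(\Lambda w_{0}|y|^{2}m)+O_{A}\big((|y|^{2}+\Lambda|y|^{3})|\zeta|^{2}\big),
\end{split}
\]
with $L$ linear in $y$. The same formula holds for $|y|>1$, since there every term can be absorbed in the last error.

Now take expectations. By symmetry, $\E L(Z)=0$. We also have $w_{0}r^{2}\leq C\rho$. Since $\Lambda r\leq C_{A}$ and $\Lambda$ is large, the expectation of the last error is at most $\Lambda\rho|\zeta|^{2}$ in absolute value. Thus
\begin{equation}\label{varPhi}
\langle\Phi(x_{s},a_{s})\rangle=\E\,\hat G(Z)[\zeta]-G_{0}[\zeta]+O(\Lambda\rho\,m).
\end{equation}

\medskip\noindent\emph{Step 3: the choice of $A$.}
For small $s$ we have $\Phi(x_{s},a_{s})\leq\Lambda\Psi(\rho(x_{s},a_{s}))$, with equality at $s=0$. Since $\de_{s}\rho=0$ at $s=0$ and $\Psi\in C^{1}$, it follows that
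\[
\langle\Phi\rangle\leq\Lambda\Psi'(\rho)\,\rho\,\langle\log\rho\rangle .
\]
Insert \eqref{varrho} and \eqref{varPhi}, and use $m\leq C|\zeta|^{2}+AE_{0}q|\zeta|$. We find a constant $C_{2}$, independent of $A$, such that
\[
\begin{split}
\E\,\hat G(Z)[\zeta]-G_{0}[\zeta]\leq\Lambda\Psi'(\rho)\rho\,\big\{&AE_{0}G_{0}[\zeta]-AE_{0}|\zeta|^{2}-A^{2}E_{0}q^{2}\\
&+C_{2}|\zeta|^{2}+C_{2}AE_{0}q|\zeta|\big\}.
\end{split}
\]
We have $C_{2}AE_{0}q|\zeta|\leq A^{2}E_{0}q^{2}+\frac14C_{2}^{2}E_{0}|\zeta|^{2}$. Take $A=1+C_{2}+\frac14C_{2}^{2}$. Then the expression in braces is at most $AE_{0}G_{0}[\zeta]-|\zeta|^{2}$, which proves \eqref{key}.
\end{proof}

The constants $A$ and $\rho_{0}$ are now fixed. From here on, $C$ and $c$ denote arbitrary positive uniform constants. In particular, $\rho$ is comparable to $r^{2}$, and $\Lambda r^{2}\leq Cr$.

\subsection{Variation of the scale}
Let $\tau(y)=\tr G(x_{0}+y)$ for $|y|\leq1$, and $\tau(y)=0$ otherwise. By \eqref{Hess},
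\begin{equation}\label{tau}
0\leq\tau\leq C\Lambda,\qquad|\tr\hat G(y)-\tau(y)|\leq C\Lambda|y| .
\end{equation}

\begin{lemma}\label{scale}
We have
\begin{equation}\label{lower}
\tr G_{0}\geq c\Lambda\eta ,
\end{equation}
and, for every $N\geq1$,
\begin{equation}\label{osc}
\Lambda\eta\leq Ce^{CN}\,\E|\tau(Z)-\tau(0)|+C\Lambda e^{-cN}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the resolvent gives
\[
\de_{t}R_{ta}\big|_{t=1}=R_{a}(a\cdot D^{2})R_{a}=R_{a}(R_{a}-1).
\]
The function $t\mapsto\Phi(x_{0},ta)-\Lambda\Psi(t\rho)$ has a local maximum, equal to zero, at $t=1$. By \eqref{Psi},
\begin{equation}\label{deficit}
\E\,\Phi(x_{0}+Z,a)=\Lambda\rho\Psi'(\rho)=\Phi(x_{0},a)-\Lambda\rho\eta .
\end{equation}

On the other hand,
\begin{equation}\label{almostmax}
\Phi(x_{0}+y,a)\leq\Phi(x_{0},a)+C\Lambda r^{2}|y|\qquad\text{for all }y\in\R^{d}.
\end{equation}
For $|y|\leq1$ this follows from the definition of $\Lambda$, because $x_{0}+y\in B_{2}$ and $\rho(x_{0}+y,a)\leq(1+C|y|)\rho\leq\rho_{0}$. For $|y|>1$ it follows from $|\Phi(\cdot,a)|\leq C\Lambda r^{2}$.

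Identify $\mathbb{C}^n$ with $\R^d$. Apply Lemma \ref{kernel} to the matrix $r^{-2}e_{0}^{-1}a(e_{0}^{-1})^{t}$ and the function $U(z)=r^{-2}u(x_{0}+re_{0}z)$. Here $V(z)=r^{-2}\Phi(x_{0}+re_{0}z,a)$, and \eqref{almostmax} allows us to take $\ve=C\Lambda r$. With \eqref{deficit}, we get
\[
c\Lambda\eta\leq\int K\,\Delta U\,dz+C\Lambda r .
\]
By \eqref{trace} and $|D^{2}u|\leq C\Lambda$, there is a number $c_{0}$ such that, for all $z$,
\[
\Delta U(z)=g(x_{0})^{-1}\cdot D^{2}u(x_{0}+re_{0}z)=2\tau(re_{0}z)+c_{0}+O(\Lambda r|z|).
\]
Since $\int K=0$ and $r/\eta$ is small,
\begin{equation}\label{Ktau}
\Lambda\eta\leq C\int K(z)\,\tau(re_{0}z)\,dz=C\int K(z)\big(\tau(re_{0}z)-\tau(0)\big)\,dz .
\end{equation}
Split the last integral at $|z|=N$. Lemma \ref{kernel}(i) and \eqref{tau} then give \eqref{osc}.

In the first integral of \eqref{Ktau}, we have $\tau\geq0$. Moreover $K\leq0$ for $|z|\geq N_{0}$, and $K\leq C\kappa$ for $|z|\leq N_{0}$. Using \eqref{tau} and the trace of \eqref{key}, we obtain
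\[
\Lambda\eta\leq C\,\E\,\tau(Z)\leq C\,\E\tr\hat G(Z)+C\Lambda r\leq C\tr G_{0}+C\Lambda r .
\]
Since $r/\eta$ is small, \eqref{lower} follows.
\end{proof}

\subsection{Proof of Proposition \ref{second}}
Put $X(y)=G_{0}^{-1/2}\hat G(y)G_{0}^{-1/2}\geq0$ and $\delta(y)=(\det X(y))^{1/n}$. Lemma \ref{matrix} gives
\begin{equation}\label{trX}
\tfrac1n\,\E\tr X(Z)\leq1+C\Lambda r^{2}-c\Lambda r^{2}\tr G_{0}^{-1}.
\end{equation}
For $|y|\leq1$, the equation and the Lipschitz bound for $F$ give
\begin{equation}\label{det}
\begin{split}
F_{0}\,\delta(y)&=F(x_{0}+y)\,|1+\ell(e_{0}^{-1}y)|^{2/n}\\
&=F(x_{0}+y)+\tfrac2nF_{0}\Re\ell(e_{0}^{-1}y)+O(|y|^{2}).
\end{split}
\end{equation}
For $|y|>1$ we have $\delta(y)=0$. We distinguish two cases.

\medskip\noindent\textbf{Case 1: $F_{0}>\rho^{1/4}$.}
We show that this cannot happen when $\Lambda$ is large. Here $F_{0}\geq cr^{1/2}$, so \eqref{det} gives
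\begin{equation}\label{delta}
\E|\delta(Z)-1|\leq Cr/F_{0}\leq Cr^{1/2}.
\end{equation}
Let $x_{1}$ and $x_{n}$ be the largest and smallest eigenvalues of $X$. Replace both by $\sqrt{x_{1}x_{n}}$ and apply the arithmetic-geometric mean inequality. This gives
\[
(\sqrt{x_{1}}-\sqrt{x_{n}})^{2}\leq\tr X-n\delta .
\]
By \eqref{trX}, \eqref{delta} and $\Lambda r^{2}\leq Cr$, the expectation of the right side is at most $Cr^{1/2}$. Since $\E\tr X\leq C$, the Cauchy-Schwarz inequality yields $\E(x_{1}-x_{n})\leq Cr^{1/4}$.

As $x_{n}\leq\delta\leq x_{1}$, we conclude that $\E\|X(Z)-\Id\|\leq Cr^{1/4}$ in the operator norm. Now
\[
|\tr\hat G-\tr G_{0}|=|\tr(G_{0}(X-\Id))|\leq\tau(0)\|X-\Id\| ,
\]
so \eqref{tau} gives $\E|\tau(Z)-\tau(0)|\leq C\Lambda r^{1/4}$. Apply \eqref{osc} with $N$ a small uniform multiple of $|\log r|$. The result is $\eta\leq Cr^{c}$. For small $r$ this contradicts $\eta\geq(\log\rho)^{-2}$.

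\medskip\noindent\textbf{Case 2: $F_{0}\leq\rho^{1/4}$.}
This is where \eqref{H} is used. For $0<|y|\leq1$, let $\phi(s)=F(x_{0}+sy)$. The Christoffel symbols contribute only $O(|y|^{2})$ to $\phi''$, and $k\geq1$. The monotonicity of $k(s)$ and $sk(s)$ therefore gives
\[
\phi''\geq-C|y|^{2}k(\phi)\geq-C|y|^{2}k(F_{0})\max\{1,F_{0}/\phi\}.
\]
By Lemma \ref{ODE},
\[
F(x_{0}+y)\geq F_{0}+DF(x_{0})\cdot y-Ck(F_{0})|y|^{2}.
\]
Insert this in \eqref{det} and take expectations. The linear terms vanish by symmetry, and $|Z|>1$ has probability at most $Cr^{2}$. Hence
\[
\E\,\delta(Z)\geq1-Cr^{2}k(F_{0})/F_{0}.
\]
Since $\delta\leq\frac1n\tr X$, comparison with \eqref{trX} gives
\[
\Lambda\tr G_{0}^{-1}\leq C\Lambda+C\,\frac{k(F_{0})}{F_{0}}=C\Lambda+C\Big(\frac{\theta(F_{0})}{F_{0}^{n}}\Big)^{\frac1{n-1}} .
\]
The trace $\tr G_{0}^{-1}\geq n/F_{0}\geq n\rho^{-1/4}$ is large, so the term $C\Lambda$ can be absorbed. By \eqref{AMGM}, we then have $\Lambda^{n-1}\tr G_{0}\leq C\theta(F_{0})$. Together with \eqref{lower} and the definition of $\eta$, this gives
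\[
\Lambda^{n}\eta\leq C\theta(F_{0})\leq C\theta(\rho^{1/4})\leq CI\eta .
\]
Thus $\Lambda^{n}\leq CI$, and the proposition follows from \eqref{Hess}. \qed

\section{Proofs of Theorems \ref{main}, \ref{existence} and \ref{endpoint}}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{known}(iii) and \ref{second}.
\end{proof}

To verify \eqref{H} we use an elementary lemma. Its first part rests on Glaeser's inequality, and its second part is a variant of \cite[Lemma 2.3]{Lyu}.

\begin{lemma}\label{roots}
Let $h>0$ be smooth, let $n-1\leq m\leq n$, and put $F=h^{m/n}$. Below, $C$ depends only on $(M,g)$ and $\|h\|_{C^{2}}$.
\begin{enumerate}
\item[(i)] $|\nabla F|_{g}\leq C$ and $\nabla^{2}F\geq-CF^{1-n/m}g$.
\item[(ii)] Let $m=n-1$. If the second derivatives of $h$ in the fixed charts have a concave modulus of continuity $\sigma$ with $\sigma(s)\geq s$, then
\[
\nabla^{2}F\geq-C\sigma(F^{\frac1{2n}})\,F^{-\frac1{n-1}}g .
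\]
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $h$ to a complete unit speed geodesic. With $\gamma=m/n\in[\frac12,1]$,
\begin{equation}\label{chain}
F'=\gamma h^{\gamma-1}h',\qquad F''=\gamma h^{\gamma-1}\Big(h''-(1-\gamma)\frac{h'^{2}}{h}\Big).
\end{equation}
Positivity of $h$ and Taylor's formula give $h'^{2}\leq2h\sup|h''|$. This proves (i).

For (ii), evaluate $h,h',h''$ at a fixed point of the geodesic, and put $t=h^{1/4}$. For $|s|\leq t$,
\[
0\leq h+sh'+\tfrac12s^{2}\big(h''+C\sigma(t)\big).
\]
If $2h\leq t|h'|$, take $s=-2h/h'$. This gives $h''-h'^{2}/(2h)\geq-C\sigma(t)$.

Otherwise $h'^{2}/(2h)\leq2t^{2}$. Taking $s=\pm t$ with $sh'\leq0$ gives $h''\geq-2t^{2}-C\sigma(t)$. Since $t^{2}\leq C\sigma(t)$, we again have $h''-h'^{2}/(2h)\geq-C\sigma(t)$.

Now $1-\gamma=1/n\leq\frac12$, $h^{\gamma-1}=F^{-1/(n-1)}$ and $t\leq CF^{1/(2n)}$. Hence (ii) follows from \eqref{chain} and the concavity of $\sigma$.
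\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
In case (a) we may assume $m\leq n$, since for $m>n$ the function $f^{1/n}=(f^{1/m})^{m/n}$ is $C^{1,1}$. In case (b), put $m=n-1$ and replace $\sigma(s)$ by $\sigma(s)+s$.

Let $h=f^{1/m}$. Mollify $h$ in charts, patch by a partition of unity, and add small positive constants. This gives smooth functions $h_{j}>0$ that converge uniformly to $h$ and are bounded in $C^{2}$. In case (b), their second derivatives have modulus of continuity $C\sigma$.

By Proposition \ref{known}(i), there are constants $b_{j}$ and smooth solutions $\vp_{j}$ of \eqref{MA} with densities $f_{j}=e^{b_{j}}h_{j}^{m}$. The $b_{j}$ are bounded, by the argument of \cite[Section 5]{Chu}, which we recall. At a minimum point of $\vp_{j}$ we have $f_{j}\geq1$, so $b_{j}\geq-C$. The arithmetic-geometric mean inequality, integration by parts and Proposition \ref{known}(ii) give
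\[
e^{b_{j}/n}\int_{M}h_{j}^{m/n}\omega^{n}\leq\int_{M}(\omega+\ddbar\vp_{j})\wedge\omega^{n-1}\leq C+C\int_{M}|\vp_{j}|\,\omega^{n}\leq C .
\]
Since $h\not\equiv0$, it follows that $b_{j}\leq C$.

Apply Lemma \ref{roots} to $e^{b_{j}/m}h_{j}$. The functions $f_{j}^{1/n}$ are bounded in $C^1$, and they satisfy \eqref{H} with
\[
\theta(s)=Cs^{n(m-n+1)/m}\quad\text{in case (a)},\qquad\theta(s)=C\sigma(s^{\frac1{2n}})^{n-1}\quad\text{in case (b)}.
\]
Both functions meet the assumptions of Theorem \ref{main}, so the $\vp_{j}$ are bounded in $C^{2}$. Along a subsequence, $b_{j}\to b$ and $\vp_{j}\to\vp$ in $C^{1}$, with $\vp\in C^{1,1}(M)$. As a uniform limit of solutions, $\vp$ is a viscosity solution of the limit equation. It therefore satisfies the equation and $\omega+\ddbar\vp\geq0$ wherever it is twice differentiable, which is almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
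(i) Lemma \ref{roots}(i) with $m=n-1$ gives $|\nabla F|_g\leq C$ and $\nabla^{2}F\geq-CF^{-1/(n-1)}g$. Thus \eqref{H} holds with $\theta(s)=C\min\{1,s/\inf_M F\}$. For this function, $I\leq C\log(2+1/\inf_M f)$, and Theorem \ref{main} applies.

(ii) We use Ko{\l}odziej's stability theorem \cite{Ko}. On a compact K\"ahler manifold, let $f_{1},f_{2}\geq0$ be bounded densities of total mass $\int_{M}\omega^{n}$. Then their continuous solutions, normalized by $\sup\vp_{i}=0$, satisfy
\[
\|\vp_{1}-\vp_{2}\|_{L^{\infty}}\leq C\|f_{1}-f_{2}\|_{L^{1}}^{\gamma},
\]
where $\gamma=\gamma(n)>0$ and $C$ depends on $(M,\omega)$ and an upper bound for the densities.

For $j\geq1$, choose smooth $h_{j}\geq2^{-j}$ with $|h_{j}-h|\leq C2^{-j}$ and $\|h_{j}\|_{C^{2}}\leq C$. Let $\vp_{j}$ be Yau's solution for the density $c_{j}h_{j}^{n-1}$, where $c_{j}=1+O(2^{-j})$ normalizes the mass. Stability and part (i) give
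\[
\|\vp_{j}-\vp\|_{L^{\infty}}\leq C2^{-\gamma j},\qquad\|\nabla^{2}\vp_{j}\|_{L^{\infty}}\leq Cj^{1/n}.
\]
By interpolation, $\|\nabla(\vp_{j+1}-\vp_{j})\|_{L^{\infty}}\leq C2^{-\gamma j/3}$. Summing, we get $\|\nabla(\vp-\vp_{j})\|_{L^{\infty}}\leq C2^{-\gamma j/3}$. So for every $j$, the oscillation of $\nabla\vp$ over distance $t$ is at most $Cj^{1/n}t+C2^{-\gamma j/3}$. Take $j$ to be the least integer with $2^{-\gamma j/3}\leq t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.
\bibitem{Bl} Z. B{\l}ocki, \emph{Regularity of the degenerate Monge-Amp\`ere equation on compact K\"ahler manifolds}, Math. Z. 244 (2003), 153--161.
\bibitem{Chu} J. Chu, \emph{$C^{1,1}$ regularity of degenerate complex Monge-Amp\`ere equations and some applications}, Anal. PDE 14 (2021), 1671--1700. Numbering follows arXiv:1807.06201.
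\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, \emph{The Monge-Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. 21 (2019), 1949--1984.
\bibitem{DHH} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang, \emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere equation}, arXiv:2611.41865.
\bibitem{DPZ} S. Dinew, S. Pli\'s and X. Zhang, \emph{Regularity of degenerate Hessian equations}, Calc. Var. Partial Differential Equations 58 (2019), no. 138; arXiv:1805.05761.
\bibitem{FP} C. Fefferman and D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. 75 (1978), 4673--4674.
\bibitem{GTW} P. Guan, N. S. Trudinger and X.-J. Wang, \emph{On the Dirichlet problem for degenerate Monge-Amp\`ere equations}, Acta Math. 182 (1999), 87--104.
\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
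\bibitem{Ko} S. Ko{\l}odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003), 667--686.
\bibitem{Kr} N. V. Krylov, \emph{Smoothness of the payoff function for a controllable diffusion process in a domain}, Math. USSR-Izv. 34 (1990), 65--95.
\bibitem{LWZ} H. Li, B. Wang and K. Zheng, \emph{Global $C^{2,\alpha}$ estimate for complex Monge-Amp\`ere equations on compact K\"ahler manifolds}, arXiv:2610.14870.
\bibitem{Lyu} Y. Lyu, \emph{Second-order estimates for degenerate complex $k$-Hessian and Christoffel-Minkowski equations}, arXiv:2603.00561.
\bibitem{Pl} S. Pli\'s, \emph{A counterexample to the regularity of the degenerate complex Monge-Amp\`ere equation}, Ann. Polon. Math. 86 (2005), 171--175.
\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010), 1187--1195.
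\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}

\end{document}
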